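\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
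\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{K-stability, base loci and convexity of local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an inequality between the stability threshold, the volume and the
asymptotic base locus of a big divisor. It contains both the Fujita--Liu volume
bound and Xu's theorem that a K-semistable pair with big anticanonical class is
of log Fano type. We deduce a gap theorem and a boundedness theorem for such
pairs. On the local side, we prove that the volume of a klt singularity is convex
and supermodular as a function of the boundary. This gives the optimal inequality
between local volumes and log canonical thresholds, and a comparison principle
for the minimizing valuations of different boundaries.
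\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K\"ahler--Einstein metrics on varieties with big anticanonical class were studied
by Darvas--Zhang \cite{DZ22} and Dervan--Reboulet \cite{DR22}. Xu \cite{Xu23} then
showed that a klt pair $(X,\Delta)$ with $-K_X-\Delta$ big and
$\delta(X,\Delta)\ge1$ is of log Fano type. The reason is that stability bounds
the singularities of the asymptotic base locus. Stability also bounds the volume,
by the theorems of Fujita \cite{Fuj18} and Liu \cite{Liu18}, which were extended
to big divisors in \cite[Theorem D]{BJ20}.

Our first result shows that these two bounds are the extreme cases of a single
inequality. We write $\hvol(x,X,\Delta)$ for the local volume of a klt
singularity, and $\lct_x(\|L\|)$ for the log canonical threshold at $x$ of the
asymptotic base locus of $L$.

\begin{thm}\label{t-main}
Let $(X,\Delta)$ be an $n$-dimensional projective klt pair and $L$ a big
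$\bQ$-Cartier $\bQ$-divisor. For every closed point $x\in X$,
\begin{equation}\label{e-main}
\frac{1}{\delta(X,\Delta;L)}\ \ge\ \int_0^1
\left(\frac{1}{\lct_x(\|L\|)^{n}}+t\cdot\frac{\vol(L)}{\hvol(x,X,\Delta)}\right)^{1/n}dt.
\end{equation}
\end{thm}

Omitting the first term in the bracket gives the Fujita--Liu inequality. Omitting
the second gives the strict inequality $\delta(X,\Delta;L)<\lct(\|L\|)$, which
implies \cite[Theorem 1.1]{Xu23}. The same proof works for graded linear series,
and in that generality equality occurs for every ratio of the two terms
(Remark~\ref{r-sharp}).

Theorem~\ref{t-main} has consequences for unstable pairs. For $V>0$ put
\[
\delta_n(V):=\left(\int_0^1\Big(1+\frac{tV}{n^n}\Big)^{1/n}dt\right)^{-1}
=1-\frac{V}{2n^{n+1}}+O(V^2).
\]
This number is always smaller than $1$.

\begin{thm}\label{t-gap}
Let $(X,\Delta)$ be an $n$-dimensional projective klt pair such that
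$\vol(-K_X-\Delta)\ge V>0$.
\begin{enumerate}
\item If $\delta(X,\Delta)>\delta_n(V)$, then $(X,\Delta)$ is of log Fano type. In
particular, its anticanonical ring is finitely generated.
\item Let $I\subset[0,1]\cap\bQ$ be a finite set containing the coefficients of
$\Delta$. There is an $\varepsilon>0$, depending only on $n$, $V$ and $I$, such
that $\delta(X,\Delta)>1-\varepsilon$ implies that $(X,\Delta)$ is K-semistable.
The pairs satisfying these conditions form a bounded family.
\end{enumerate}
\end{thm}

A threshold below $1$ already appears in \cite[Theorem 3.4]{Xu23}, but it depends
on the ample and pseudoeffective cones of $X$. The dependence on the volume in
Theorem~\ref{t-gap} cannot be removed. In Example~\ref{ex} we give smooth
threefolds whose anticanonical rings are not finitely generated, with
$\delta(X)\to1$ and $1-\delta(X)<\frac18\vol(-K_X)$. For log Fano pairs, part (2)
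follows from \cite{Jia20,Che20,BLX22}, and our proof reduces to that case.

A divisorial base locus acts on each singularity as an additional boundary. This
leads to the local question of how the volume and its minimizer change when the
boundary grows. Fix a klt singularity $x\in(X,\Delta)$ of dimension $n\ge 2$. Write
\[
V(D):=\hvol(x,X,\Delta+D),
\]
with $V(D)=0$ if $(X,\Delta+D)$ is not klt at $x$. If it is klt, let $v_D$ be the
minimizer of the normalized volume, scaled so that $A_{X,\Delta+D}(v_D)=1$. It is
immediate from the definition that $V^{1/n}$ is concave where it is positive. We
prove that $V$ itself bends the other way.

\begin{thm}\label{t-convex}
Let $D$, $D_1$, $D_2$ be effective $\bQ$-Cartier $\bQ$-divisors on $X$.
\begin{enumerate}
\item The function $t\mapsto V(tD)$ is convex on $[0,\infty)$.
\item If $(X,\Delta+D_1+D_2)$ is klt at $x$, then
\[V(D_1)+V(D_2)\le V(0)+V(D_1+D_2).\]
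\item If $(X,\Delta+D)$ is klt at $x$ and $\theta=V(D)/V(0)$, then for all
$g\in\cO_{X,x}$,
\[\theta^{\frac{n-2}{n}}\,v_0(g)\le v_D(g)\le\theta^{-1}\,v_0(g).\]
\end{enumerate}
\end{thm}

\begin{cor}\label{c-lct}
If $D\ge0$ is $\bQ$-Cartier and $(X,\Delta+D)$ is klt at $x$, then
\[
\hvol(x,X,\Delta+D)\le\Big(1-\frac1{\lct_x(X,\Delta;D)}\Big)\,\hvol(x,X,\Delta).
\]
\end{cor}

Han--Liu--Qi \cite[Question 8.1]{HLQ23} asked whether
$\lct_x(X,\Delta;\Delta)\ge c(n)\,\hvol(x,X,\Delta)$ for all $\bQ$-Gorenstein $X$,
and Zhuang \cite[Theorem 3.1]{Zhu24} proved this for some constant $c(n)>0$.
Corollary~\ref{c-lct} gives the best constant, $c(n)=n^{-n}$. Both the corollary
and the upper bound in Theorem~\ref{t-convex}(3) are attained when $D$ is a
multiple of a hyperplane in $\bA^n$. Lipschitz estimates for local volumes were
proved in \cite[Section 5]{HLQ23}. Theorem~\ref{t-convex}(1) is a characteristic
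zero analogue of the convexity of the $F$-signature function \cite{BST13}.

Both Theorem~\ref{t-main} and Theorem~\ref{t-convex} are proved by studying the
joint distribution of two valuations. They rely on the inequality of Xu--Zhuang
for the log canonical threshold of a sum of two filtrations \cite{XZ21}.
Theorem~\ref{t-convex} also uses the stable degeneration theorem \cite{XZ25}.

\begin{rem}
Example~\ref{ex} shows that $1-\delta_3(V)$ has the correct order as $V\to0$. We
do not know the best constant for complete anticanonical systems. We also do not
know whether the volumes of the K-semistable members of a bounded family with big
anticanonical class are bounded away from zero.
\end{rem}

\subsubsection*{Notation and Convention}
The ground field is $\bC$, and the terminology is that of \cite{KM98}. Boundaries
are effective $\bQ$-divisors, except that real coefficients are allowed in the
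argument of $V$. The log discrepancy $A_{X,\Delta}$ is shortened to $A$ when the
pair is clear. A pair $(X,\Delta)$ is \emph{of log Fano type} if
$(X,\Delta+\Gamma)$ is klt and $-K_X-\Delta-\Gamma$ is ample for some
$\Gamma\ge0$. A \emph{divisorial valuation} is a positive real multiple of some
$\ord_E$. We write $a_+=\max\{a,0\}$.

\section{$S$-invariants and local volumes}\label{s-prelim}

Let $(X,\Delta)$ be a projective klt pair of dimension $n$ and $L$ a big
$\bQ$-Cartier $\bQ$-divisor. For sufficiently divisible $m$, let $R_m=H^0(X,mL)$,
let $N_m=\dim R_m$, and let $\fb_m$ be the base ideal of $R_m$.

\begin{defn}
For a divisorial valuation $v$, put
\[
\vol(L;v\ge t)=\lim_{m\to\infty}\frac{n!}{m^n}\dim\{f\in R_m\mid v(f)\ge tm\},
\]
\[
S(v)=\frac1{\vol(L)}\int_0^\infty\vol(L;v\ge t)\,dt,\qquad
\sigma(v)=\inf_m\frac{v(\fb_m)}{m}.
\]
With $E$ running through the prime divisors over $X$, put
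\[
\delta(X,\Delta;L)=\inf_E\frac{A(E)}{S(E)},\qquad
\lct(\|L\|)=\inf_E\frac{A(E)}{\sigma(E)}.
\]
The number $\lct_x(\|L\|)\in(0,\infty]$ is defined in the same way, using only
those $E$ whose center contains $x$. If $L=-K_X-\Delta$, we write
$\delta(X,\Delta)$, and we call the pair \emph{K-semistable} when
$\delta(X,\Delta)\ge1$.
\end{defn}

We have $\delta(X,\Delta;L)>0$ and
$\lct(\|L\|)=\sup_m m\cdot\lct(X,\Delta;\fb_m)$; see \cite{JM12,BJ20}.

Now let $x\in(X,\Delta)$ be a klt singularity. Let $\Val^*_{X,x}$ be the set of
real valuations centered at $x$ with finite log discrepancy. For a valuation $v$
centered at $x$, put
\[
\fa_t(v)=\{g\in\cO_{X,x}\mid v(g)\ge t\},\qquad
\vol(v)=\lim_{t\to\infty}\frac{n!}{t^n}\,\ell\big(\cO_{X,x}/\fa_t(v)\big).
\]
Such limits exist for every graded sequence of $\fm_x$-primary ideals
\cite{Cut13}. Following \cite{Li18}, the local volume is
\[
\hvol(x,X,\Delta)=\inf_{v\in\Val^*_{X,x}}A(v)^n\vol(v).
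\]
By the Izumi inequality \cite{Li18}, any two valuations in $\Val^*_{X,x}$ are
bounded by constant multiples of each other on $\cO_{X,x}$. We will use the
following known results.

\begin{thm}\label{t-known}
Let $x\in(X=\Spec R,\Delta)$ be a klt singularity.
\begin{enumerate}
\item We have $0<\hvol(x,X,\Delta)\le n^n$, and the infimum may be taken over
divisorial valuations.
\item There is a minimizer $v$, which is unique up to scaling.
\item The ring $\gr_vR$ is finitely generated. It defines a klt cone
$x_0\in(X_0,\Delta_0)$ with a good torus action. The valuation given by the
grading is a minimizer for this cone, and it has the same log discrepancy and the
same volume as $v$. For any nonzero $f\in R$, this degeneration is realized by a
$\bQ$-Gorenstein family of pairs over $\bA^1$ in which $f$ specializes to its
initial form.
\item The local volume is lower semicontinuous in $\bQ$-Gorenstein families of
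klt singularities.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite{Li18,LX20} and \cite[Theorem 1.6]{LiuX19}. For (2) see
\cite{Blu18,XZ21}, and for (4) see \cite{BL21}. Statement (3) is
\cite[Theorem 1.2]{XZ25} together with \cite[Lemmas 2.10 and 2.58]{LX18}. The
family is the Rees degeneration of a divisorial valuation close to $v$. Such a
valuation has the same graded ring as $v$, and the same initial forms on any
prescribed finite set of functions.
\end{proof}

We use the inequality of Xu--Zhuang in the following form.

\begin{lem}\label{l-sum}
Let $v,w\in\Val^*_{X,x}$ and $\eta>0$. There is a divisorial valuation $u$
centered at $x$ such that $A(u)\le A(v)+A(w)+\eta$ and $u(g)\ge v(g)+w(g)$ for all
$g\in\cO_{X,x}$.
\end{lem}

\begin{proof}
The ideals $\fc_k=\sum_{i=0}^k\fa_i(v)\cap\fa_{k-i}(w)$ form a graded sequence of
$\fm_x$-primary ideals. By \cite[Theorem 3.11]{XZ21},
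\[
\lct(\fc_\bullet)\le\lct(\fa_\bullet(v))+\lct(\fa_\bullet(w))\le A(v)+A(w).
\]
Hence there is a divisorial valuation $u$ with $A(u)\le A(v)+A(w)+\eta$ and
$u(\fc_k)\ge k$ for all $k$. It is centered at $x$. For every $g$ and $j$ we have
$g^j\in\fc_k$ with $k=\lfloor jv(g)\rfloor+\lfloor jw(g)\rfloor$. Letting
$j\to\infty$ gives $u(g)\ge v(g)+w(g)$.
\end{proof}

We also need to move the center of a divisor to a closed point.

\begin{lem}\label{l-perturb}
Let $E$ be a prime divisor over $X$ whose center strictly contains $x$. For
rational $\eta>0$ there are divisorial valuations $v_\eta$ centered at $x$ such that
\[
v_\eta\ge\ord_E\ \text{ on }\cO_{X,x},\qquad v_\eta(\fm_x)\ge\eta,\qquad
A(v_\eta)=A(E)+\eta A(F),
\]
where $F$ is a fixed divisor over $x$. This holds for any log canonical pair
$(X,\Delta)$, with real coefficients allowed.
\end{lem}

\begin{proof}
Take a log resolution of $(X,\Delta)$ and $\fm_x$ on which $E$ is part of the
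simple normal crossing divisor. Some component $F$ of the fiber over $x$ meets
$E$. Let $v_\eta$ be the monomial valuation with weights $(1,\eta)$ at a generic
point of $E\cap F$.
\end{proof}

\section{Finite generation}\label{s-global}

\subsection{Volumes and base loci}
The two terms in \eqref{e-main} are computed by two different valuations. We
first record their joint distribution; measures of this kind also appear in
\cite{BLQ24}.

\begin{lem}\label{l-joint}
Let $v,w$ be divisorial valuations centered at $x$, and let $s=\sigma(v)$. There
is a compactly supported probability measure $\pi$ on $(0,\infty)$ with the
following property. Let $\alpha>0$ and $\gamma\ge0$, and let $u$ be a divisorial
valuation centered at $x$ with $u\ge\alpha w+\gamma v$ on $\cO_{X,x}$. Then
\[
\vol(L)\big(1-S(u)\big)\le\vol(w)\int\left(p^n\int_s^\infty
\big(1-(\alpha p+\gamma)z\big)_+\,d(z^n)\right)d\pi(p).
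\]
\end{lem}

\begin{proof}
Put
\[
\Gr^{i,j}=\frac{\fa_i(w)\cap\fa_j(v)}{\fa_{>i}(w)\cap\fa_j(v)+\fa_i(w)\cap\fa_{>j}(v)}.
\]
Let $\nu_m$ be the discrete measure on $\bR^2_{\ge0}$ with mass
$\frac{n!}{m^n}\dim\Gr^{i,j}$ at $(i/m,j/m)$. By the Izumi inequality, all $\nu_m$
are supported in a fixed cone $\{(y,z)\mid C^{-1}z\le y\le Cz\}$. The
$\nu_m$-mass of the complement of $[a,\infty)\times[b,\infty)$ is
\[
\frac{n!}{m^n}\,\ell\big(\cO_{X,x}/(\fa_{am}(w)\cap\fa_{bm}(v))\big).
\]
This converges as $m\to\infty$, and the limit is homogeneous of degree $n$ in
$(a,b)$. By inclusion--exclusion, the masses of half-open rectangles converge as
well. So $\nu_m$ converges vaguely to a measure $\nu$ which is homogeneous of
degree $n$, and $\nu\{y<1\}=\vol(w)$. In the coordinates $(p,z)$ with $y=pz$, we
can therefore write
\begin{equation}\label{e-polar}
d\nu=\vol(w)\,p^n\,d(z^n)\,d\pi(p)
\end{equation}
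for a probability measure $\pi$ on $[C^{-1},C]$.

A local trivialization of $mL$ at $x$ embeds $R_m$ in $\fa_{sm}(v)$. Filter
$\fa_{sm}(v)$ by $v$, and refine this filtration by $w$. The graded pieces are the
spaces $\Gr^{i,j}$ with $j\ge sm$. If $\alpha i+\gamma j\ge tm$, then
$\fa_i(w)\cap\fa_j(v)\subseteq\fa_{tm}(u)$. Hence
\[
\dim\frac{R_m}{R_m\cap\fa_{tm}(u)}
\le\dim\frac{\fa_{sm}(v)}{\fa_{sm}(v)\cap\fa_{tm}(u)}
\le\sum_{j\ge sm,\ \alpha i+\gamma j<tm}\dim\Gr^{i,j}.
\]
In the limit,
\[
\vol(L)-\vol(L;u\ge t)\le\nu\{z\ge s,\ \alpha y+\gamma z\le t\}.
\]
Integrate over $t\in[0,1]$. The integral of the left side is at least
$\vol(L)(1-S(u))$. The integral of the right side is
$\int_{z\ge s}(1-\alpha y-\gamma z)_+\,d\nu$. We conclude by \eqref{e-polar}.
\end{proof}

We have no control over $\pi$. The next lemma chooses $\alpha$ and $\gamma$ so
that the integrand is largest at $p=1$, which is the case $v=w$.

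\begin{lem}\label{l-calculus}
Fix $0\le s<\tau$. For $t\ge s$, put
\[
M(t)=t^n-s^n,\qquad \mu(t)=\int_s^tz\,d(z^n)=\frac n{n+1}(t^{n+1}-s^{n+1}).
\]
There are $\alpha>0$ and $\gamma\ge0$ with $\alpha+\gamma=1/\tau$ such that for
all $p>0$,
\[
p^n\int_s^\infty\big(1-(\alpha p+\gamma)z\big)_+\,d(z^n)\le M(\tau)-\frac{\mu(\tau)}\tau.
\]
\end{lem}

\begin{proof}
For $t>s$, regard $G=M/Y^n$ as a function of $Y=\mu^{1/(n+1)}$. Since
$dM/d\mu=1/t$,
\[
\frac{dG}{dY}=\frac{n+1}{t}-\frac{nM}{\mu}
=\frac{(n+1)s^n}{t\,(t^n+t^{n-1}s+\dots+s^n)}.
\]
This is nonnegative and nonincreasing in $t$, so $G$ is concave. Let $Y_0$ and
$\gamma$ be the values of $Y$ and $dG/dY$ at $t=\tau$. Put
\[
e=\frac{M(\tau)}{\mu(\tau)}-\frac1\tau>0,\qquad \alpha=ne.
\]
Then $\alpha+\gamma=1/\tau$, and the tangent line of $G$ at $Y_0$ is
$(n+1)eY_0+\gamma Y$. Concavity gives $M\le(n+1)eY_0Y^n+\gamma\mu$. By the AM--GM
inequality,
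\[
p^nM(t)\le e(n+1)Y_0(pY)^n+\gamma p^n\mu(t)
\le e\mu(\tau)+(\alpha p+\gamma)p^n\mu(t).
\]
Thus $p^n\big(M(t)-(\alpha p+\gamma)\mu(t)\big)\le M(\tau)-\mu(\tau)/\tau$ for all
$t\ge s$. Taking $t=\max\{s,(\alpha p+\gamma)^{-1}\}$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $v,w$ be divisorial valuations centered at $x$ with $A(v)=A(w)=1$. Put
$s=\sigma(v)$, and define $\tau>s$ by
\[
M(\tau)=\frac{\vol(L)}{\vol(w)}.
\]
Take $\alpha,\gamma$ from Lemma~\ref{l-calculus}, and let $\eta>0$. By
Lemma~\ref{l-sum}, there is a divisorial valuation $u\ge\alpha w+\gamma v$
centered at $x$ with $A(u)\le1/\tau+\eta$. (If $\gamma=0$, take $u=\alpha w$.)
Lemmas~\ref{l-joint} and~\ref{l-calculus} give
\[
\vol(L)\big(1-S(u)\big)\le\vol(w)\Big(M(\tau)-\frac{\mu(\tau)}{\tau}\Big)
=\vol(L)\Big(1-\frac{\mu(\tau)}{\tau M(\tau)}\Big).
\]
So $S(u)\ge\mu(\tau)/(\tau M(\tau))$. Since
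$\delta(X,\Delta;L)^{-1}\ge S(u)/A(u)$, letting $\eta\to0$ yields
\[
\frac1{\delta(X,\Delta;L)}\ge\frac{\mu(\tau)}{M(\tau)}
=\int_0^1\Big(\sigma(v)^n+t\,\frac{\vol(L)}{\vol(w)}\Big)^{1/n}dt.
\]
By Theorem~\ref{t-known}(1), the infimum of $\vol(w)$ over all choices of $w$ is
$\hvol(x,X,\Delta)$. By Lemma~\ref{l-perturb}, the supremum of $\sigma(v)$ over
all choices of $v$ is $1/\lct_x(\|L\|)$. This proves \eqref{e-main}.
\end{proof}

\subsection{The gap theorem and boundedness}

\begin{proof}[Proof of Theorem~\ref{t-gap}]
Put $L=-K_X-\Delta$, $\delta=\delta(X,\Delta)$ and
$\lambda=\lct(\|L\|)=\inf_x\lct_x(\|L\|)$. Local volumes are at most $n^n$, so
Theorem~\ref{t-main} gives
\begin{equation}\label{e-global}
\frac1\delta\ge\int_0^1\Big(\frac1{\lambda^n}+\frac{tV}{n^n}\Big)^{1/n}dt.
\end{equation}

(1) If $\delta>\delta_n(V)$, then $\lambda>1$. So $(X,\Delta+D)$ is klt for some
effective $D\sim_\bQ L$. We finish as in \cite[Lemma 3.1]{Xu23}. Write
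$L\sim_\bQ H+E$ with $H$ ample and $E$ effective. For $0<\eta\ll1$, the pair
$(X,\Delta+(1-\eta)D+\eta E)$ is log Fano. Finite generation follows from
\cite{BCHM}.

(2) By \eqref{e-global}, there are $c,\varepsilon_0>0$, depending only on $n$ and
$V$, such that $\delta>1-\varepsilon_0$ implies $\lambda\ge1+c$. Assume
$\delta>1-\varepsilon_0$. As in (1), the anticanonical ring is finitely generated.
Let $(Z,\Delta_Z)$ be the anticanonical model, and take a common resolution
$f\colon Y\to X$, $g\colon Y\to Z$. Then
\[
f^*L=g^*(-K_Z-\Delta_Z)+B,
\]
where $mB$ is the fixed part of $|mf^*L|$ for sufficiently divisible $m$. Thus
$\sigma(E)=\ord_E(B)$ for every $E$. As in \cite[Lemma 3.6]{Xu23}, we get
\begin{equation}\label{e-model}
A_{X,\Delta}(E)=A_{Z,\Delta_Z}(E)+\sigma(E),\qquad
S_{X,\Delta}(E)=S_{Z,\Delta_Z}(E)+\sigma(E).
\end{equation}
Since $\lambda\ge1+c$, we have $A_{X,\Delta}\le(1+\frac1c)A_{Z,\Delta_Z}$. So
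$(Z,\Delta_Z)$ is a log Fano pair of volume at least $V$ with coefficients in $I$.
If $\delta\ge1$, then $\delta(Z,\Delta_Z)\ge1$ by \eqref{e-model}. If $\delta<1$,
then \eqref{e-model} gives
\[
S_{Z,\Delta_Z}\le A_{Z,\Delta_Z}+\Big(\frac1\delta-1\Big)A_{X,\Delta}
\le\Big(1+\Big(\frac1\delta-1\Big)\Big(1+\frac1c\Big)\Big)A_{Z,\Delta_Z}.
\]
Hence $\min\{1,\delta(Z,\Delta_Z)\}$ tends to $1$ as $\min\{1,\delta\}$ does,
uniformly in $(X,\Delta)$.

The $n$-dimensional log Fano pairs with coefficients in $I$, volume at least $V$
and stability threshold at least $\frac12$ are bounded \cite{Jia20,Che20}. By
\cite[Theorem 1.1]{BLX22}, the function $\min\{1,\delta(\cdot)\}$ takes finitely
many values on them. So there is an $\varepsilon\in(0,\varepsilon_0)$, depending
only on $n$, $V$ and $I$, such that $\delta>1-\varepsilon$ forces
$\delta(Z,\Delta_Z)\ge1$. Then $\delta\ge1$ by \eqref{e-model}.

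It remains to bound $(X,\Delta)$. Since the pairs $(Z,\Delta_Z)$ are bounded,
there is an integer $N=N(n,V,I)\ge2$ such that $NI\subset\bZ$ and
$-N(K_Z+\Delta_Z)$ is a very ample Cartier divisor. Let $N\Gamma_Z$ be a general
member of its linear system, and put $\Gamma=f_*(g^*\Gamma_Z+B)\ge0$. Then
\[
f^*(K_X+\Delta+\Gamma)=g^*(K_Z+\Delta_Z+\Gamma_Z).
\]
So $(X,\Delta+\Gamma)$ is klt and $N(K_X+\Delta+\Gamma)\sim0$. The boundary
$\Delta+\Gamma$ is big, and its coefficients lie in $\frac1N\bZ$. By
\cite[Theorem 1.3]{HX15}, such pairs form a bounded family.
\end{proof}

\begin{expl}\label{ex}
Fix an integer $h\ge1$ and an elliptic curve $C$. Let $M_1$ be a non-torsion line
bundle of degree $0$ on $C$, and let $M_2$ be a line bundle of degree $2h$. For
$u\in\bZ^2$ put $M_u=M_1^{u_1}\otimes M_2^{u_2}$. Then $\Spec_C\bigoplus_uM_u$ is
a torsor under $\bT=\mathbb G_m^2$. Let $q\colon X\to C$ be the associated bundle
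whose fiber is the smooth projective toric surface with rays
\[
\rho=(0,1),\ (0,-1),\ (1,-h),\ (-1,-h).
\]
The threefold $X$ is smooth, and $-K_X\sim\sum_\rho D_\rho$ is the sum of the
toric boundary divisors. We have
\[
R_m=H^0(X,-mK_X)=\bigoplus_{u\in mP\cap\bZ^2}H^0(C,M_u),\qquad
P=\{|u_2|\le1,\ |u_1|\le1-hu_2\}.
\]
The summand has dimension $2hu_2$ if $u_2>0$ and dimension $1$ if $u=0$. It
vanishes otherwise. So the cone spanned by the degrees $(m,u)$ of the nonzero
summands is not closed, and the anticanonical ring is not finitely generated.

Integrating the density $2hu_2$ over $P\cap\{u_2\ge0\}$, we find
\[
\vol(-K_X)=\frac4h,
\]
and the average $b_m$ of the weights $u/m$ of $R_m$ tends to $b=(0,\frac1{2h})$.
Thus $S(D_{(0,1)})=1+\frac1{2h}$, and $\delta(X)\le\frac{2h}{2h+1}$.

For the opposite inequality we use $\delta(X)=\lim_m\delta_m$, where $\delta_m$ is
the infimum of the log canonical thresholds of $m$-basis type divisors
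\cite[Theorem 4.4]{BJ20}. Equivalently, $\delta_m$ is the minimum of
$mN_m\cdot\lct(X;\prod_j\fb(W_j))$ over the complete flags $W_\bullet$ of $R_m$,
where $\fb(W_j)$ is the base ideal of $W_j$. This function of the flag is lower
semicontinuous and $\bT$-invariant. By Borel's fixed point theorem, it is
minimized at a $\bT$-fixed flag. So it suffices to consider bases of eigenvectors.
The basis type divisor of such a basis is
\[
\sum_\rho\big(1+\langle b_m,\rho\rangle\big)D_\rho+q^*\Theta_m,\qquad
\Theta_m\ge0,\quad \deg\Theta_m=2h\,(b_m)_2\longrightarrow1.
\]
It has simple normal crossing support, and its largest coefficient tends to
$1+\frac1{2h}$. Therefore
\[
\delta(X)=\frac{2h}{2h+1},\qquad 0<1-\delta(X)<\frac18\vol(-K_X).
\]
\end{expl}

\begin{rem}\label{r-sharp}
The proof of Theorem~\ref{t-main} applies without change to a graded linear series
containing an ample series. Fix rational numbers $0\le s<\tau$ and a point
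$x\in\bP^n$. Let $R_m$ consist of the forms of degree $\tau m$ with multiplicity
at least $sm$ at $x$. This series has volume $M(\tau)$, and its base locus has log
canonical threshold $n/s$ at $x$. Put $\bar z=\mu(\tau)/M(\tau)$. The coordinate
hyperplanes through $x$ have $S=\bar z/n$, and the remaining one has
$S=\tau-\bar z\le\bar z/n$. The argument of Example~\ref{ex} gives
$\delta=n/\bar z$. So equality holds in \eqref{e-main}.
\end{rem}

\section{Convexity of local volumes}\label{s-local}

In this section $x\in(X=\Spec R,\Delta)$ is a klt singularity of dimension
$n\ge2$, and we shrink $X$ around $x$ when needed. We write $A=A_{X,\Delta}$. We
use the notation $V(D)$ for any $\bR$-Cartier divisor $D$ with $\Delta+D\ge0$.

\subsection{The tangent inequality}

\begin{lem}\label{l-continuous}
Let $D_1,\dots,D_r$ be effective $\bQ$-Cartier divisors, and put
$D_t=\sum t_iD_i$. The function $t\mapsto V(D_t)$ is continuous on $\bR^r_{\ge0}$
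and nonincreasing in each variable. Its $n$-th root is positive and concave on the
set $\Omega$ where $(X,\Delta+D_t)$ is klt at $x$.
\end{lem}

\begin{proof}
Put $A_t(v)=A(v)-v(D_t)$. On $\Omega$, the function $V^{1/n}$ is the infimum of
the nonincreasing affine functions $A_t(v)\vol(v)^{1/n}$. For $t\in\Omega$ there
is a constant $C$ with $v(D_i)\le CA_t(v)$ for all $v$ and $i$. This gives
positivity and continuity at $t$. If the pair is not log canonical at $x$, then
$V$ vanishes near $t$.

Suppose that $(X,\Delta+D_t)$ is log canonical but not klt at $x$. Choose a
divisor $E$ with $A_t(E)=0$ whose center contains $x$. If the center is $x$, then
$V(D_{t'})\le A_{t'}(E)^n\vol(\ord_E)\to0$ as $t'\to t$ in $\Omega$. Otherwise
apply Lemma~\ref{l-perturb} to $(X,\Delta+D_t)$, so that $A_t(v_\eta)=O(\eta)$.
Choose a nonzero function $f$ vanishing on the center of $E$. Then
\[
\fa_k(v_\eta)\supseteq(f^k)+\fm_x^{\lceil k/\eta\rceil}.
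\]
The colength of the right side is at most
$k\cdot\ell\big(\cO_{X,x}/((f)+\fm_x^{\lceil k/\eta\rceil})\big)$. Hence
$\vol(v_\eta)=O(\eta^{1-n})$, and
\[
\limsup_{t'\to t}V(D_{t'})\le A_t(v_\eta)^n\vol(v_\eta)=O(\eta).
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

Testing $V(D)$ on the valuation $v_0$ gives $V(D)\le(1-v_0(D))^nV(0)$ whenever
$(X,\Delta+D)$ is klt. The main step is the following lower bound, which agrees
with this upper bound to first order.

\begin{prop}\label{p-tangent}
Let $0\ne f\in\fm_x$, and let $h\in\bQ$ be such that $\Delta+h\dv(f)\ge0$. Then
\[
V(h\dv(f))\ge\big(1-nh\,v_0(f)\big)\,V(0).
\]
\end{prop}

\begin{proof}
Write $v=v_0$ and $\beta=v(f)$. Then $A(v)=1$ and $\vol(v)=V(0)$. We may assume
$nh\beta<1$.

\medskip
We first treat cones. Suppose that $(X,\Delta)$ has a good action of a torus
$\bT$, with weight decomposition $R=\bigoplus_\chi R_\chi$. Suppose also that $v$
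is given by a Reeb vector $\xi$ and that $f$ is homogeneous.

Assume for the moment that $(X,\Delta+h\dv(f))$ is klt, and let $w$ be its
minimizer. By uniqueness, $w$ is $\bT$-invariant. For
$(a,b)\in\bR^2_{\ge0}\setminus\{0\}$, define a valuation centered at $x$ by
\[
u_{a,b}\Big(\sum_\chi g_\chi\Big)=\min_{g_\chi\ne0}
\big(a\langle\chi,\xi\rangle+b\,w(g_\chi)\big).
\]
Then $u_{1,0}=v$ and $u_{0,1}=w$. Taking the Laplace transform of the counting
function which defines the volume, we get
\begin{equation}\label{e-laplace}
\vol(u_{a,b})=\lim_{t\to0^+}t^n\sum_{\chi,\lambda}\dim\big(\gr_w^\lambda R_\chi\big)\,
e^{-t(a\langle\chi,\xi\rangle+b\lambda)}.
\end{equation}
The ring $\gr_wR$ is a domain, and it is positively graded by $\xi$. So it is a
free module over the polynomial ring generated by the initial form of $f$. Choose
a basis which is homogeneous in $(\chi,\lambda)$, and let $(p_j,q_j)$ be the
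values of $(\langle\chi,\xi\rangle,\lambda)$ on its elements. The sum in
\eqref{e-laplace} equals
\[
\big(1-e^{-t(a\beta+b\,w(f))}\big)^{-1}\sum_je^{-t(ap_j+bq_j)}.
\]
Therefore
\[
G(a,b):=\big(a\beta+b\,w(f)\big)\vol(u_{a,b})
=\lim_{t\to0^+}t^{n-1}\sum_je^{-t(ap_j+bq_j)}.
\]
The function $G$ is positive and homogeneous of degree $1-n$. It is log-convex by
H\"older's inequality. So $H=G^{-1/(n-1)}$ is log-concave and homogeneous of
degree one. Such a function is superadditive. Put
\[
y=\frac{w(f)}\beta,\qquad z=\frac{H(0,1)}{H(1,0)}.
\]
Then for every $\varepsilon>0$,
\begin{equation}\label{e-factor}
\vol(w)=\frac{V(0)}{y\,z^{n-1}},\qquad
\vol(u_{1,\varepsilon})\le\frac{V(0)}{(1+\varepsilon y)(1+\varepsilon z)^{n-1}}.
\end{equation}

Apply Lemma~\ref{l-sum} to $v$ and $\varepsilon w$. The resulting valuation $u$
satisfies $u\ge u_{1,\varepsilon}$ on homogeneous elements, and hence on $R$. So
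$V(0)\le A(u)^n\vol(u_{1,\varepsilon})$. Letting $\eta\to0$ in that lemma and
using \eqref{e-factor}, we obtain
\[
\big(1+\varepsilon A(w)\big)^n\ge(1+\varepsilon y)(1+\varepsilon z)^{n-1}.
\]
The first order terms in $\varepsilon$ give $nA(w)\ge y+(n-1)z$. By the AM--GM
inequality,
\[
A(w)-h\,w(f)\ge\frac{(1-nh\beta)y+(n-1)z}{n}\ge\big((1-nh\beta)\,y\,z^{n-1}\big)^{1/n}.
\]
Together with \eqref{e-factor}, this shows
\[
V(h\dv(f))=\big(A(w)-h\,w(f)\big)^n\vol(w)\ge(1-nh\beta)\,V(0).
\]

We have proved this for every rational $h<c:=\lct_x(X,\Delta;\dv(f))$ as in the
statement. By Lemma~\ref{l-continuous}, the left side tends to $0$ as $h\to c$.
Hence $nc\beta\ge1$. So the klt assumption is automatic when $nh\beta<1$, and the
case of cones is complete.

\medskip
In general, Theorem~\ref{t-known}(3) degenerates $(X,\Delta+h\dv(f))$ to
$(X_0,\Delta_0+h\dv(f_0))$, where $f_0$ is homogeneous of weight $\beta$ and
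$\hvol(x_0,X_0,\Delta_0)=V(0)$. By the case of cones, the central fiber is klt,
and its local volume is at least $(1-nh\beta)V(0)$. By inversion of adjunction,
$(X,\Delta+h\dv(f))$ is klt at $x$. We conclude by Theorem~\ref{t-known}(4).
\end{proof}

\subsection{Comparison of minimizers}

\begin{proof}[Proof of Theorem~\ref{t-convex}]
(1) We may assume $x\in\operatorname{Supp}(D)$, so that $D$ is a rational multiple
of $\dv(f)$ for some $f\in\fm_x$. Put $\varphi(t)=V(tD)$, and let $t_0\ge0$ be
rational. If $\varphi(t_0)>0$, then Proposition~\ref{p-tangent} for the pair
$(X,\Delta+t_0D)$ gives
\[
\varphi(t)\ge\varphi(t_0)\big(1-n(t-t_0)\,v_{t_0D}(D)\big)
\]
for all rational $t\ge0$. By continuity, this holds for all $t\ge0$. If
$\varphi(t_0)=0$, we simply use $\varphi\ge0$. So the continuous function
$\varphi$ has a supporting line at every rational point. It is therefore convex.

\medskip
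(2) Put $W(s,t)=V(sD_1+tD_2)^{1/n}$, and work on the interior of the set $\Omega$
of Lemma~\ref{l-continuous}. There $W$ is positive and concave. So it is locally
Lipschitz, and its Hessian is a negative semidefinite matrix of measures. By (1)
and continuity, $W^n$ is convex in each variable separately. This means that
\[
0\le-W_{ss}\le(n-1)\frac{W_s^2}{W},\qquad 0\le-W_{tt}\le(n-1)\frac{W_t^2}{W}.
\]
Thus the diagonal entries of the Hessian are locally bounded functions. By
semidefiniteness, so is $W_{st}$, and $W_{st}^2\le W_{ss}W_{tt}$ almost
everywhere. In particular, $W$ is locally $C^{1,1}$. Since $W_s,W_t\le0$, we get
\begin{equation}\label{e-mixed}
|W_{st}|\le(n-1)\frac{W_sW_t}{W}\qquad\text{almost everywhere.}
\end{equation}

Let $\psi$ be a primitive of $r\mapsto r^{1-n}$ on $(0,\infty)$. By
\eqref{e-mixed},
\begin{align*}
(W^n)_{st}&=nW^{n-1}\Big(W_{st}+(n-1)\frac{W_sW_t}W\Big)\ge0,\\
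(\psi\circ W)_{st}&=W^{1-n}\Big(W_{st}-(n-1)\frac{W_sW_t}W\Big)\le0.
\end{align*}
We integrate over rectangles, and use continuity to reach the coordinate axes. For
$(s,1)\in\Omega$ this gives
\begin{align}
W(s,1)^n-W(0,1)^n&\ge W(s,0)^n-W(0,0)^n,\label{e-super}\\
\psi(W(s,1))-\psi(W(0,1))&\le\psi(W(s,0))-\psi(W(0,0)).\label{e-sub}
\end{align}
Statement (2) is \eqref{e-super} with $s=1$.

\medskip
(3) We may assume $0\ne g\in\fm_x$. Take $D_1=\dv(g)$ and $D_2=D$. For
$t\in\{0,1\}$ and small rational $s>0$, Proposition~\ref{p-tangent} and the upper
bound preceding it give
\[
1-ns\,v_{tD}(g)\le\frac{W(s,t)^n}{W(0,t)^n}\le\big(1-s\,v_{tD}(g)\big)^n.
\]
So the right derivative of $W(\cdot,t)$ at $s=0$ is $-W(0,t)\,v_{tD}(g)$. Divide
\eqref{e-super} and \eqref{e-sub} by $s$, and let $s\to0$. We obtain
\[
V(D)\,v_D(g)\le V(0)\,v_0(g),\qquad
V(D)^{\frac{2-n}{n}}\,v_D(g)\ge V(0)^{\frac{2-n}{n}}\,v_0(g).
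\]
These are the two inequalities in (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-lct}]
Let $c=\lct_x(X,\Delta;D)>1$. If $c=\infty$, there is nothing to prove. Otherwise
$V(cD)=0$, and convexity on $[0,c]$ gives $V(D)\le(1-\frac1c)V(0)$.
\end{proof}

We end by returning to big divisors. When the base locus is measured by its
divisorial part, Corollary~\ref{c-lct} gives a linear counterpart of
Theorem~\ref{t-main}.

\begin{cor}\label{c-divisorial}
Let $(X,\Delta)$ be a $\bQ$-factorial projective klt pair of dimension $n\ge2$,
let $L$ be a big $\bQ$-divisor, and put $\delta=\delta(X,\Delta;L)$. Let
$N=\sum_{E\subset X}\sigma(E)E$ be the divisorial part of the asymptotic base
locus of $L$. Then
\[
\frac{\delta^n\vol(L)}{(n+1)^n}+\frac{\delta}{\lct(X,\Delta;N)}\le1.
\]
\end{cor}

\begin{proof}
Choose a $\bQ$-divisor $0\le N'\le N$ and a rational number $0<\delta'<\delta$.
For sufficiently divisible $m$, we have $|mL|=|m(L-N')|+mN'$. Hence
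$\vol(L-N')=\vol(L)$, and $S_L(E)=S_{L-N'}(E)+\ord_E(N')$ for every $E$ over $X$.
It follows that
\[
A_{X,\Delta+\delta'N'}(E)\ge\delta'\,S_{L-N'}(E)>0.
\]
So $(X,\Delta+\delta'N')$ is klt and $\delta(X,\Delta+\delta'N';L-N')\ge\delta'$.
Apply Theorem~\ref{t-main} to this pair, omitting the first term, and then apply
Corollary~\ref{c-lct}. For every $x\in X$ we get
\[
\delta'^{\,n}\vol(L)\le\Big(1+\frac1n\Big)^n\hvol(x,X,\Delta+\delta'N')
\le(n+1)^n\Big(1-\frac{\delta'}{\lct_x(X,\Delta;N')}\Big).
\]
Now minimize over $x$, and let $\delta'\to\delta$ and $N'\to N$.
\end{proof}

\end{document}
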